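\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A short proof of the Shi--Frankl--Qian theorem on cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Abstract.}\quad Shi, Frankl and Qian determined the maximum of
$|\mathscr{A}|+c|\mathscr{B}|$, and all pairs attaining it, for cross-intersecting families
$\mathscr{A}\subseteq\binom{[n]}{k}$ and $\mathscr{B}\subseteq\binom{[n]}{l}$ with
$\binom{n-r}{l-r}\leq|\mathscr{B}|\leq\binom{n-1}{l-1}$. We give a short, self-contained proof
of their theorem, including the cases of equality. The idea is to write $|\mathscr{B}|$ as an
average of binomial coefficients and to carry this average through an induction based on
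Pascal's identity. Neither the Kruskal--Katona theorem nor shifting is used.}
\vskip 0.3cm
\noindent{\bf Keywords:} finite set; cross-intersecting; shadow; Pascal's identity

\section{Introduction}

Let $[n]=\{1,2,\ldots,n\}$, and let $\binom{[n]}{k}$ be the family of its $k$-element subsets.
Families $\mathscr{A}_1,\ldots,\mathscr{A}_t$ of subsets of $[n]$ are {\it cross-intersecting}
if, whenever $i\neq j$, each member of $\mathscr{A}_i$ meets each member of $\mathscr{A}_j$.
The complements in $[n]$ of the members of a family $\mathscr{B}$ form the family
$\overline{\mathscr{B}}$.

The subject begins with the following bound for a single family.

\begin{thm} (Erd\H{o}s, Ko and Rado, \cite{EKR}). If $n\geq 2k\geq 2$ and no two members of
$\mathscr{A}\subseteq\binom{[n]}{k}$ are disjoint, then $|\mathscr{A}|\leq\binom{n-1}{k-1}$.
\end{thm}

For two families, neither of them empty, the first result on the sum of the sizes is due to
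Hilton and Milner.

\begin{thm} (Hilton and Milner, \cite{HM}). If $n\geq 2k\geq 2$, then non-empty
cross-intersecting families $\mathscr{A},\mathscr{B}\subseteq\binom{[n]}{k}$ satisfy
$$|\mathscr{A}|+|\mathscr{B}|\leq\binom{n}{k}-\binom{n-k}{k}+1.$$
\end{thm}

Frankl and Tokushige \cite{FT} extended this to families of different uniformities. Shi, Frankl
and Qian then obtained the weighted version below, which is the subject of this note.

\begin{thm}\label{main} (Shi, Frankl and Qian, \cite{SFQ}). Let $n,k,l,r$ be positive integers
with $n\geq k+l$ and $r\leq l$, and let $c>0$. For $1\leq s\leq l$ put
$$M_s=\binom{n}{k}-\binom{n-s}{k}+c\binom{n-s}{l-s},$$
so that $M_1=\binom{n-1}{k-1}+c\binom{n-1}{l-1}$. Every cross-intersecting pair
$\mathscr{A}\subseteq\binom{[n]}{k}$, $\mathscr{B}\subseteq\binom{[n]}{l}$ with
$\binom{n-r}{l-r}\leq|\mathscr{B}|\leq\binom{n-1}{l-1}$ satisfies
\begin{equation}\label{bound}
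|\mathscr{A}|+c|\mathscr{B}|\leq\max\{M_r,M_1\}.
\end{equation}
Up to a permutation of $[n]$, equality holds in exactly the following cases:\\
{\bf(i).} $n>k+l$, $M_r\geq M_1$, $\mathscr{A}=\{A\in\binom{[n]}{k}:A\cap[r]\neq\emptyset\}$,
$\mathscr{B}=\{B\in\binom{[n]}{l}:[r]\subseteq B\}$;\\
{\bf(ii).} $n>k+l$, $M_r\leq M_1$, $\mathscr{A}=\{A\in\binom{[n]}{k}:1\in A\}$,
$\mathscr{B}=\{B\in\binom{[n]}{l}:1\in B\}$;\\
{\bf(iii).} $n=k+l$, $c<1$, $\mathscr{A}=\binom{[n]}{k}\setminus\overline{\mathscr{B}}$,
$|\mathscr{B}|=\binom{n-r}{l-r}$;\\
{\bf(iv).} $n=k+l$, $c=1$, $\mathscr{A}=\binom{[n]}{k}\setminus\overline{\mathscr{B}}$,
with $|\mathscr{B}|$ anywhere in the given range;\\
{\bf(v).} $n=k+l$, $c>1$, $\mathscr{A}=\binom{[n]}{k}\setminus\overline{\mathscr{B}}$,
$|\mathscr{B}|=\binom{n-1}{l-1}$.
\end{thm}

They deduced from it a bound for any number of families.

\begin{cor}\label{many} (Shi, Frankl and Qian, \cite{SFQ}). For $n\geq 2k\geq 2$ and $t\geq 2$,
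the maximum of $\sum_{i=1}^t|\mathscr{A}_i|$ over non-empty cross-intersecting families
$\mathscr{A}_1,\ldots,\mathscr{A}_t\subseteq\binom{[n]}{k}$ is
$$\max\left\{\binom{n}{k}-\binom{n-k}{k}+t-1,\ t\binom{n-1}{k-1}\right\}.$$
\end{cor}

The proof of Theorem \ref{main} in \cite{SFQ} has four steps. The Kruskal--Katona theorem
\cite{Ka,Kr} reduces the problem to lexicographic initial segments. A lemma on biregular
bipartite graphs leaves $r$ candidate pairs, and a comparison of $M_1,\ldots,M_r$ leaves two.
Finally, a uniqueness theorem of F\"{u}redi and Griggs \cite{FG} and M\"{o}rs \cite{Mo}
transfers the cases of equality back to arbitrary families. The later extensions by Zhang and
Feng \cite{ZF}, Huang and Peng \cite{HP}, and Xiang and Zhang \cite{XZ} also rely on the
Kruskal--Katona reduction.

We replace all four steps by one short induction, Lemma \ref{shadow}, and quote no outside
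result. The passage to shadows of complements is the one used by Daykin \cite{Da} and by Frankl
and Tokushige \cite{FT}. Splitting a family at a point, with two cases according to the degree
of that point, is familiar from proofs of the Kruskal--Katona theorem and of Lov\'{a}sz's form
of it \cite{Fr,Ke,Lo}. What we add is an induction hypothesis about {\it averages} of binomial
coefficients. It allows us to split at an arbitrary point, and Pascal's identity then settles
both cases.

\section{Proof of Theorem \ref{main} and Corollary \ref{many}}

For a finite family $\mathscr{F}$ of $m$-sets, the {\it $k$-shadow} $\partial_k\mathscr{F}$
consists of the $k$-sets contained in some member of $\mathscr{F}$. All random variables below
take finitely many values, all of them integers, so an expectation $\E$ is just a finite
weighted average. We write $X\equiv N$ if $X=N$ with probability one. As usual,
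$\binom{x}{j}=0$ for $0\leq x<j$.

\begin{lem}\label{shadow} Let $m\geq 1$ and $0\leq k\leq m$. Let $\mathscr{F}$ be a non-empty
family of $m$-sets whose union has $N$ points, and let $X\geq m-1$ be a random variable. Then
$$|\mathscr{F}|\geq\E\binom{X}{m}\quad\mbox{implies}\quad
|\partial_k\mathscr{F}|\geq\E\binom{X}{k}.$$
If $0<k<m$ and the conclusion holds with equality, then $X\equiv N$, and hence $\mathscr{F}$
consists of all $m$-subsets of its union.
\end{lem}

\begin{proof} We use induction on $N$, for all $m$, $k$ and $X$ at once. The cases $k=0$ and
$k=m$ are trivial, so let $0<k<m$. Take any point $v$ of the union and put
$$\mathscr{F}_0=\{F\in\mathscr{F}:v\notin F\},\qquad
\mathscr{F}_1=\{F\setminus\{v\}:v\in F\in\mathscr{F}\}.$$
Each of these families covers fewer than $N$ points, and $\mathscr{F}_1$ is non-empty. Counting
separately the $k$-sets without $v$ and with $v$ gives
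\begin{equation}\label{split}
|\partial_k\mathscr{F}|=|\partial_k\mathscr{F}_0\cup\partial_k\mathscr{F}_1|
+|\partial_{k-1}\mathscr{F}_1|.
\end{equation}

\noindent{\bf (a).} $|\mathscr{F}_1|\geq\E\binom{X-1}{m-1}$.

The induction hypothesis for $\mathscr{F}_1$ and $X-1$, used for both $k$ and $k-1$, yields
\begin{equation}\label{large}
|\partial_k\mathscr{F}|\geq|\partial_k\mathscr{F}_1|+|\partial_{k-1}\mathscr{F}_1|
\geq\E\binom{X-1}{k}+\E\binom{X-1}{k-1}=\E\binom{X}{k}.
\end{equation}

\noindent{\bf (b).} $|\mathscr{F}_1|=\theta\,\E\binom{X-1}{m-1}$ for some $0<\theta<1$.

Here $|\mathscr{F}_1|<\E\binom{X}{m}\leq|\mathscr{F}|$, so $\mathscr{F}_0$ is non-empty too.
Independently of $X$, toss a coin that shows heads with probability $\theta$, and set
$$(Y,Z)=\begin{cases}(X-1,\ X-1)&\mbox{if the coin shows heads and } X\geq m,\\
(X,\ m-2)&\mbox{otherwise.}\end{cases}$$
Then $Y\geq m-1$, $Z\geq m-2$ and $\E\binom{Z}{m-1}=\theta\,\E\binom{X-1}{m-1}=|\mathscr{F}_1|$.
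By Pascal's identity, for $j\geq 1$ the difference
$$\binom{Y}{j}+\binom{Z}{j-1}-\binom{X}{j}$$
is $0$ in the first alternative and $\binom{m-2}{j-1}$ in the second. For $j=m$ it always
vanishes, so $\E\binom{Y}{m}=\E\binom{X}{m}-|\mathscr{F}_1|\leq|\mathscr{F}_0|$. For $j=k$ it
is positive in the second alternative, which has probability at least $1-\theta>0$. The
induction hypothesis for $(\mathscr{F}_0,Y)$ and $(\mathscr{F}_1,Z)$ therefore gives
$$|\partial_k\mathscr{F}|\geq|\partial_k\mathscr{F}_0|+|\partial_{k-1}\mathscr{F}_1|
\geq\E\binom{Y}{k}+\E\binom{Z}{k-1}>\E\binom{X}{k}.$$

Now suppose that $|\partial_k\mathscr{F}|=\E\binom{X}{k}$. If $m=2$, then $k=1$, $\E X=N$ and
$\E[X(X-1)]\leq 2|\mathscr{F}|\leq N(N-1)$. Thus $X$ has variance zero, and $X\equiv N$.

Let $m\geq 3$. As (b) gave a strict inequality, we are in case (a), and every estimate in
(\ref{large}) is tight. By (\ref{split}),
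$\partial_k\mathscr{F}_0\subseteq\partial_k\mathscr{F}_1$, so $\mathscr{F}_1$ covers all $N-1$
points other than $v$. At least one of $k$ and $k-1$ lies strictly between $0$ and $m-1$, so the
equality statement for $\mathscr{F}_1$ gives $X-1\equiv N-1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}

Put $m=n-l\geq k$ and $\mathscr{F}=\overline{\mathscr{B}}$. The cross-intersecting property
says precisely that $\mathscr{A}\subseteq\binom{[n]}{k}\setminus\partial_k\mathscr{F}$. The
assumption on $|\mathscr{B}|$ reads $\binom{n-r}{m}\leq|\mathscr{F}|\leq\binom{n-1}{m}$, so
there is a random variable $X$ with values in $\{n-r,n-1\}$ such that
$|\mathscr{F}|=\E\binom{X}{m}$. Since $X\geq m$ and $\mathscr{F}\neq\emptyset$, Lemma
\ref{shadow} applies, and
\begin{align*}
|\mathscr{A}|+c|\mathscr{B}|&\leq\binom{n}{k}-|\partial_k\mathscr{F}|+c|\mathscr{F}|\\
&\leq\E\left[\binom{n}{k}-\binom{X}{k}+c\binom{X}{m}\right]
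=\E M_{n-X}\leq\max\{M_r,M_1\}.
\end{align*}
This is (\ref{bound}).

Suppose that $n>k+l$, that is, $k<m$, and that equality holds throughout. By the lemma,
$X\equiv n-s$ for some $s\in\{r,1\}$, and $\mathscr{F}$ consists of all $m$-subsets of
$[n]\setminus S$ for some $s$-set $S$. So $\mathscr{B}$ consists of the $l$-sets containing
$S$. Tightness of the first inequality shows that $\mathscr{A}$ consists of the $k$-sets meeting
$S$, and tightness of the last shows that $M_s=\max\{M_r,M_1\}$. This is (i) or (ii).
Conversely, the pairs in (i) and (ii) have $|\mathscr{A}|+c|\mathscr{B}|=M_r$ and $M_1$,
respectively.

If $n=k+l$, then $\partial_k\mathscr{F}=\overline{\mathscr{B}}$. Hence
$|\mathscr{A}|+c|\mathscr{B}|\leq\binom{n}{k}+(c-1)|\mathscr{B}|$, with equality exactly when
$\mathscr{A}=\binom{[n]}{k}\setminus\overline{\mathscr{B}}$. The right-hand side is linear in
$|\mathscr{B}|$ and equals $M_r$ and $M_1$ at the two ends of the given range. The three
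possible signs of $c-1$ give (iii), (iv) and (v). \qed

\medskip
\noindent{\bf Proof of Corollary \ref{many}}

Arrange that $|\mathscr{A}_1|\geq\cdots\geq|\mathscr{A}_t|$. If
$|\mathscr{A}_2|>\binom{n-1}{k-1}$, apply Theorem \ref{main} with $r=1$ to $\mathscr{A}_1$ and
a subfamily of $\mathscr{A}_2$ of size $\binom{n-1}{k-1}$. This gives
$|\mathscr{A}_1|\leq\binom{n-1}{k-1}<|\mathscr{A}_2|$, a contradiction. So
$1\leq|\mathscr{A}_2|\leq\binom{n-1}{k-1}$, and the theorem with $r=l=k$ and $c=t-1$ bounds
$|\mathscr{A}_1|+(t-1)|\mathscr{A}_2|$, and with it the whole sum, by the stated maximum.

The first value is attained by the $k$-sets meeting $[k]$ together with $t-1$ copies of
$\{[k]\}$. The second is attained by $t$ copies of the family of $k$-sets containing $1$. \qed

\section{An application of Lemma \ref{shadow}}

One random variable can serve several uniformities at once. This gives a quick proof of the
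following inequality of Huang and Peng. Its unweighted case is the main step in the solution by
Zhang and Feng \cite{ZF} of Problem 4.3 of \cite{SFQ}. Both papers also discuss the cases of
equality, which we do not treat here.

\begin{thm} (Huang and Peng, \cite{HP}). Let $t\geq 2$ and $c_1,\ldots,c_t>0$, and let
$\mathscr{A}_i\subseteq\binom{[n]}{k_i}$, $1\leq i\leq t$, be non-empty cross-intersecting
families. Suppose that $|\mathscr{A}_1|\geq\binom{n-1}{k_1-1}$ and that $n\geq k_1+k_i$ for all
$i\geq 2$. With $r=\min\{k_2,\ldots,k_t\}$,
$$\sum_{i=1}^tc_i|\mathscr{A}_i|\leq\max_{s\in\{1,r\}}
\left\{c_1\binom{n}{k_1}-c_1\binom{n-s}{k_1}+\sum_{i=2}^tc_i\binom{n-s}{k_i-s}\right\}.$$
\end{thm}

\begin{proof} The family $\mathscr{D}=\binom{[n]}{k_1}\setminus\mathscr{A}_1$ contains
$\partial_{k_1}\overline{\mathscr{A}_i}$ for every $i\geq 2$. One of these
$\overline{\mathscr{A}_i}$ contains an $(n-r)$-set, so
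$\binom{n-r}{k_1}\leq|\mathscr{D}|\leq\binom{n-1}{k_1}$. Choose $X$ with values in
$\{n-r,n-1\}$ such that $|\mathscr{D}|=\E\binom{X}{k_1}$.

Fix $i\geq 2$ and put $m=n-k_i$, so that $k_1\leq m\leq X$. We claim that
$|\mathscr{A}_i|\leq\E\binom{X}{m}$. For $m=k_1$ this follows from
$\overline{\mathscr{A}_i}\subseteq\mathscr{D}$. Suppose that $m>k_1$ and
$|\mathscr{A}_i|>\E\binom{X}{m}$. Lemma \ref{shadow} gives
$|\partial_{k_1}\overline{\mathscr{A}_i}|\geq|\mathscr{D}|$, necessarily with equality. Then
$X\equiv N$ and $|\mathscr{A}_i|=\binom{N}{m}$, a contradiction. Hence
$$\sum_{i=1}^tc_i|\mathscr{A}_i|\leq
\E\left[c_1\binom{n}{k_1}-c_1\binom{X}{k_1}+\sum_{i=2}^tc_i\binom{X}{n-k_i}\right],$$
and this average is at most the larger of the values at $X=n-r$ and $X=n-1$.
\end{proof}

\section{Remarks}

For constant $X$, Lemma \ref{shadow} is the Kruskal--Katona bound for families of size
$\binom{x}{m}$ with $x$ an integer, together with the uniqueness statement that \cite{SFQ}
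quotes from \cite{FG,Mo}. The induction does not stay within this special case, because (b)
produces non-constant $Y$ and $Z$ from a constant $X$. This is why the more general statement is
the easier one to prove.

We do not claim Lemma \ref{shadow} as a numerical improvement on known shadow bounds.
Lov\'{a}sz's theorem \cite{Lo}, of which Keevash \cite{Ke} gave a short proof, states that
$|\mathscr{F}|=\binom{x}{m}$ with real $x\geq m$ implies
$|\partial_k\mathscr{F}|\geq\binom{x}{k}$. One can also reach the inequality in the lemma from
that theorem, by showing that $\binom{x}{k}$ is a concave function of $\binom{x}{m}$ and
applying Jensen's inequality. The direct induction is shorter than proving these two facts. It
needs no binomial coefficients with real arguments and no calculus, and it gives the linear
bound required by Theorem \ref{main} together with its case of equality.

\end{document}
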